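\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\OM}{\Omega}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\koba}{\mathsf{k}}
\newcommand{\lrarw}{\longrightarrow}
\newcommand{\bdy}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gp}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title[Horospheres and boundary extension]{Horospheres and the boundary extension of biholomorphisms: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandel and Mandal proved that a biholomorphism from a bounded metrically-regular domain onto a bounded
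domain with nonempty small horospheres and distinct big horospheres extends to a homeomorphism of the
closures. They also proved that, in a model-Gromov-hyperbolic domain, every small or big horosphere touches
the boundary exactly at its center. We prove both theorems, at full strength, directly from the definitions.
The proofs use neither a Julia lemma, nor completeness, visibility, geodesic rays or the horofunction
compactification.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{S:intro}
Let $\koba_\OM$ denote the Kobayashi distance of a Kobayashi hyperbolic domain $\OM\subset\C^d$.
To a pole $o\in\OM$, a center $x\in\bdy\OM$ and a radius $R>0$, Abate \cite{Abate88} attached a
{\em small} and a {\em big horosphere}:
\begin{align*}
H^s_o(x,R)&:=\Big\{z\in\OM\,:\,\limsup_{w\to x}\big(\koba_\OM(z,w)-\koba_\OM(o,w)\big)<\tfrac12\log R\Big\},\\
H^b_o(x,R)&:=\Big\{z\in\OM\,:\,\liminf_{w\to x}\big(\koba_\OM(z,w)-\koba_\OM(o,w)\big)<\tfrac12\log R\Big\}.
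\end{align*}
The first set is contained in the second. In the unit disc they are one and the same Euclidean disc,
tangent to the unit circle at $x$. Chandel--Mandal \cite{CM24} studied the following problem.
\begin{itemize}
\item[$(*)$] In which domains do horospheres touch the boundary exactly at their centers, and what
do horospheres tell us about the boundary values of biholomorphisms?
\end{itemize}
They have one principal theorem for each half of $(*)$. These are Theorem~\ref{thm:model} and
Theorem~\ref{thm:ext} below, the latter being the one that they call their main result. The aim of this
article is to give simpler proofs of both.
\smallskip

The first half of $(*)$ was settled for bounded strongly pseudoconvex domains by Abate
\cite[Theorem~2.4.14]{Abate89}. The next theorem covers all {\em model-Gromov-hyperbolic} domains, bounded or
not. In it, $\clos{\OM}^G$ is the union of $\OM$ and its Gromov boundary, and $\clos{\OM}^{End}$ is the end
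compactification of $\clos{\OM}$.

\begin{theorem}[{\cite[Theorem~1.3]{CM24}}]\label{thm:model}
Let $\OM\subset\C^d$ be a Kobayashi hyperbolic domain. Assume that $(\OM,\koba_\OM)$ is Gromov hyperbolic and
that ${\sf id}_\OM$ extends to a homeomorphism $\clos{\OM}^G\lrarw\clos{\OM}^{End}$. Then
\[
\clos{H^s_o(x,R)}\cap\bdy\OM=\clos{H^b_o(x,R)}\cap\bdy\OM=\{x\}
\]
whenever $x\in\bdy\OM$, $o\in\OM$ and $R>0$.
\end{theorem}

\noindent There are two proofs in \cite{CM24}. The first starts from the theorem of Bharali--Zimmer
\cite[Theorem~1.11]{BZ23} that such a domain is complete and has the visibility property. It then extracts
geodesic rays by the Ascoli--Arzel\`a theorem, shows that they land at $x$, and compares three asymptotic
rays. The second, due to the referee of \cite{CM24}, is also set in a complete domain. It passes to the
horofunction compactification and quotes two results of Webster--Winchester \cite{WW05}, together with the
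corresponding theorem for horoballs from Arosio et al.\ \cite[Proposition~6.5]{AFGG24}. The proof in
Section~\ref{S:model} needs none of these results. It finds points of the small horosphere by applying the
hyperbolicity inequality once, on a single nearly shortest path.

\begin{remark}
The ingredients of that proof are familiar. That a horoball in a Gromov hyperbolic space accumulates at
infinity only at its center is a standard principle; it is noted, for example, in
\cite[Section~12.1.1]{DSU17}. The estimate in Claim~1 of Section~\ref{S:model} is of the kind used by Karlsson
\cite{Karlsson01}, and it occurs, combined with visibility, in the proof of \cite[Proposition~1.2]{CM24}.
Points of horoballs are found along geodesics from the pole in \cite[Lemma~4.1]{WW05} and
\cite[Lemma~3.2]{CM24}. For nearly shortest paths as a substitute for geodesics, see V\"ais\"al\"a
\cite{Vaisala05} and \cite{BZ23, CM25}. Our point is that these elementary devices already give the whole
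theorem.
\end{remark}

The second half of $(*)$ calls for a definition from \cite{CM24}.

\begin{definition}\label{D:reg}
A bounded domain $D\subset\C^d$ is {\em metrically-regular} if the following hold for some $o\in D$.
\begin{enumerate}
\item The limit $g_\xi(z):=\lim_{w\to\xi}\big(\koba_D(z,w)-\koba_D(o,w)\big)$ exists for all
$\xi\in\bdy D$ and $z\in D$.
\smallskip

\item If $\xi,\eta\in\bdy D$ are distinct, then the horospheres $\{g_\xi<\frac12\log R\}$ and
$\{g_\eta<\frac12\log R\}$ are disjoint for some $R>0$.
\end{enumerate}
\end{definition}

\noindent Here is the main theorem.

\begin{theorem}[{\cite[Theorem~1.9]{CM24}}]\label{thm:ext}
Let $D,\OM\subset\C^d$ be bounded domains, with $D$ metrically-regular. Assume that, for some $p\in\OM$,
\begin{itemize}
\item[$(a)$] $H^s_p(x,R)\neq\emptyset$ for all $x\in\bdy\OM$ and $R>0$;
\smallskip

\item[$(b)$] if $x,y\in\bdy\OM$ are distinct, then $H^b_p(x,R)\neq H^b_p(y,R)$ for some $R>0$.
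\end{itemize}
Then every biholomorphism $\Psi:D\lrarw\OM$ is the restriction of a homeomorphism
$\clos{D}\lrarw\clos{\OM}$.
\end{theorem}

\noindent By the triangle inequality, $(a)$ does not depend on the pole. In \cite{CM24} the domains in the
definition and in the theorem are also required to be complete. We omit this requirement because we never use
it; it is in any case implied by $(a)$.
\smallskip

The proof in \cite{CM24} extends $\Psi^{-1}$ and $\Psi$ by two separate arguments. These rest on three
inclusions between horospheres, two of which come from a version of Abate's Julia lemma. In
Section~\ref{S:ext} we work with the functions that define the horospheres, and we extend only
$\Phi=\Psi^{-1}$. The reason that $\Phi$ extends is the one found in \cite[Lemma~5.2]{CM24}: two cluster
values at $x$ would make a small horosphere at $x$ empty. However, all that is needed of the Julia lemma is
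that a limit along a sequence is at most the upper limit. The remainder of the original proof is replaced by
one identity, \eqref{E:identity}, which shows that the extension is injective.
\smallskip

Horospheres were used earlier to extend biholomorphisms by Bracci--Gaussier \cite{BG20}. The later papers
\cite{CM25, CGMS25} give criteria for extending the identity map between the Euclidean and the horofunction
compactifications. The closed graph used in Section~\ref{S:ext} is an elementary counterpart of the fibers of
horofunctions over boundary points considered in \cite{CM25}.

\section{Preliminaries}\label{S:prelim}
This section is needed only for Theorem~\ref{thm:model}. Throughout, $\OM$ is a Kobayashi hyperbolic domain
and $o\in\OM$ is fixed.

\subsection{The Gromov product and the Gromov boundary}
The {\em Gromov product} based at $o$ is
$\gp{z}{w}:=\frac12\big(\koba_\OM(o,z)+\koba_\OM(o,w)-\koba_\OM(z,w)\big)$. Thus
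$\gp{z}{z}=\koba_\OM(o,z)$ and
\begin{equation}\label{E:product}
\koba_\OM(z,w)-\koba_\OM(o,w)=\koba_\OM(o,z)-2\gp{z}{w}.
\end{equation}
Since Theorem~\ref{thm:model} does not assume completeness, its hypotheses are understood, as in \cite{BZ23},
in terms of this product. {\em Gromov hyperbolicity} means that there is a $\delta\geq0$ such that, for every
base point,
\begin{equation}\label{E:hyp}
\gp{z}{w}\geq\min\big\{\gp{z}{v},\gp{v}{w}\big\}-\delta\qquad\forall z,v,w\in\OM.
\end{equation}
A sequence $(z_n)$ is a {\em Gromov sequence} if $\gp{z_n}{z_m}\to\infty$ as $n,m\to\infty$. Two such
sequences $(z_n)$, $(w_n)$ are {\em equivalent} if $\gp{z_n}{w_m}\to\infty$. The equivalence classes, which do
not depend on $o$, form the {\em Gromov boundary} $\bdy_G\OM$. We use only the standard description of
convergence in $\clos{\OM}^G=\OM\cup\bdy_G\OM$.

\begin{result}[{see \cite[Section~3.4]{DSU17}}]\label{res:conv}
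A sequence in $\OM$ converges to $\xi\in\bdy_G\OM$ if and only if it is a Gromov sequence belonging to the
class $\xi$.
\end{result}

Under the hypotheses of Theorem~\ref{thm:model}, the sequences in $\OM$ with a given Euclidean limit
$x\in\bdy\OM$ therefore form exactly one equivalence class. Hence:
\begin{itemize}
\item[(G1)] $\gp{v}{w}\to\infty$ as $v,w\to x$; in particular, $\koba_\OM(o,w)\to\infty$ as $w\to x$.
\smallskip

\item[(G2)] If $w_n\to x$ and $\gp{z_n}{w_n}\to\infty$, then $z_n\to x$.
\end{itemize}
For (G2), note that \eqref{E:hyp} with $v=w_n$ gives $\gp{z_n}{w_m}\to\infty$, and then \eqref{E:hyp} with
$v=w_m$ gives $\gp{z_n}{z_m}\to\infty$.

\subsection{Nearly shortest paths}
The following lemma takes the place of geodesics.

\begin{lemma}\label{lm:path}
If $v\in\OM$ and $0\leq T\leq\koba_\OM(o,v)$, then there is a $z\in\OM$ with $\koba_\OM(o,z)=T$ and
$\gp{z}{v}\geq T-1$.
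\end{lemma}
\begin{proof}
By the definition of $\koba_\OM$, some chain of analytic discs from $o$ to $v$ has length less than
$\koba_\OM(o,v)+2$. The images of the Poincar\'e segments of this chain form a path from $o$ to $v$. By
continuity, this path contains a point $z$ with $\koba_\OM(o,z)=T$. Cutting the chain at $z$ gives
$T+\koba_\OM(z,v)\leq\koba_\OM(o,v)+2$, which is the desired inequality.
\end{proof}

\section{The proof of Theorem~\ref{thm:model}}\label{S:model}
\begin{proof}
Fix $x$, $o$ and $R$. We show that the big horosphere can go to infinity only at $x$, and that the small
horosphere does go to infinity.
\smallskip

\noindent{\bf Claim 1.} If $(z_n)\subset H^b_o(x,R)$ and $\koba_\OM(o,z_n)\to\infty$, then $z_n\to x$.
\smallskip

\noindent By \eqref{E:product} and the definition of $H^b_o(x,R)$, there are $w_n\in\OM$ with
$\|w_n-x\|<1/n$ and
\[
2\gp{z_n}{w_n}>\koba_\OM(o,z_n)-\tfrac12\log R.
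\]
The right-hand side tends to infinity, so (G2) applies.\hfill$\blacktriangleleft$
\smallskip

\noindent{\bf Claim 2.} For every large $n$, there is a $z_n\in H^s_o(x,R)$ with $\koba_\OM(o,z_n)=n$.
\smallskip

\noindent By (G1), $x$ has a neighbourhood $U$ such that $\gp{v}{w}\geq n$ for all $v,w\in U\cap\OM$. Fix one
$v\in U\cap\OM$. As $\koba_\OM(o,v)=\gp{v}{v}\geq n$, Lemma~\ref{lm:path} provides a point $z_n$ with
$\koba_\OM(o,z_n)=n$ and $\gp{z_n}{v}\geq n-1$. By \eqref{E:hyp}, $\gp{z_n}{w}\geq n-1-\delta$ for {\em every}
$w\in U\cap\OM$. So \eqref{E:product} gives
\[
\koba_\OM(z_n,w)-\koba_\OM(o,w)\leq-n+2+2\delta\qquad\forall w\in U\cap\OM.
\]
Hence $z_n\in H^s_o(x,R)$ as soon as $n>2+2\delta-\frac12\log R$.\hfill$\blacktriangleleft$
\smallskip

The points given by Claim~2 converge to $x$ by Claim~1, so $x$ lies in the closure of both horospheres.
Conversely, suppose $y\in\bdy\OM$ is the limit of a sequence $(y_n)$ in either horosphere. By (G1) at the
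point $y$, we have $\koba_\OM(o,y_n)\to\infty$, and Claim~1 gives $y=x$.
\end{proof}

\section{Homeomorphic extension of biholomorphisms}\label{S:ext}
\begin{proof}[The proof of Theorem~\ref{thm:ext}]
Put $\Phi:=\Psi^{-1}$. For $w\in\OM$, $x\in\bdy\OM$ and $\xi\in\bdy D$, consider the following functions on
$\OM$, all limits being pointwise:
\begin{gather*}
f_w:=\koba_\OM(\,\cdot\,,w)-\koba_\OM(p,w),\\
f_x^+:=\limsup_{w\to x}f_w,\qquad f_x^-:=\liminf_{w\to x}f_w,\qquad h_\xi:=\lim_{\Phi(w)\to\xi}f_w.
\end{gather*}
Since $\Phi$ is an isometry, the last limit exists by Definition~\ref{D:reg}(1), and it equals
$g_\xi\circ\Phi-g_\xi(\Phi(p))$. Horospheres are sublevel sets, so the other three hypotheses read as follows.
\begin{itemize}
\item[$(2)$] If $\xi\neq\eta$, then $\max\{h_\xi,h_\eta\}$ is bounded below.
\item[$(a)$] No $f_x^+$ is bounded below.
\item[$(b)$] If $x\neq y$, then $f_x^-\neq f_y^-$.
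\end{itemize}

Let $\Gamma$ be the closure of the graph of $\Phi$ in the compact set $\clos{\OM}\times\clos{D}$. It projects
onto both factors, as its projections are compact and dense. Since $\Phi$ and $\Psi$ are continuous, every
point of $\Gamma$ outside the graph lies in $\bdy\OM\times\bdy D$.

Let $x\in\bdy\OM$, and suppose that $(x,\xi),(x,\eta)\in\Gamma$. Each of $h_\xi$, $h_\eta$ is then the limit
of $f_w$ along a sequence tending to $x$, so
\[
\max\{h_\xi,h_\eta\}\leq f_x^+.
\]
By $(a)$ and $(2)$, $\xi=\eta$. Thus $\Gamma$ is the graph of a surjection $\clos{\OM}\lrarw\clos{D}$ that
extends $\Phi$ and takes $\bdy\OM$ into $\bdy D$. We still call it $\Phi$. It is continuous because its graph
is compact.

In particular, $w\to x$ implies $\Phi(w)\to\Phi(x)$, whence
\begin{equation}\label{E:identity}
f_x^-=h_{\Phi(x)}\qquad\forall x\in\bdy\OM.
\end{equation}
By $(b)$, $\Phi$ is therefore injective on $\bdy\OM$, and so on $\clos{\OM}$. A continuous bijection between
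compact metric spaces is a homeomorphism, and the inverse of this one extends $\Psi$.
\end{proof}

\end{document}
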